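\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ka}{K\"ahler }

\title[Quasi-K\"ahler manifolds and the Gray conditions]{Local rigidity of quasi-K\"ahler manifolds satisfying the second Gray condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-\ka manifold of any dimension satisfies the second curvature condition of Gray if and only if it is locally a twisted Riemannian product of a manifold with parallel Chern torsion and a manifold satisfying the first Gray condition. We derive this from a splitting theorem for the third condition.
\end{abstract}
\maketitle

\section{Introduction}

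An almost Hermitian structure $(g,J,\Omega)$ is {\it quasi-K\"ahler} if $d\Omega$ is of type $(3,0)+(0,3)$. Almost \ka and nearly \ka structures are of this kind, and so is the canonical structure of every Riemannian 3-symmetric space \cite{gray3}. In dimension four, quasi-\ka means almost K\"ahler.

Gray \cite{Gr} measured how far the Riemannian curvature $R^g$ is from that of a \ka metric by three conditions. For vectors $X,Y,Z,W$ of type $(1,0)$ they read
\begin{align*}
(G_3)&\quad R^g(\bar X,Y,Z,W)=0;\\
(G_2)&\quad (G_3)\text{ holds and } R^g(X,Y,Z,W)=0;\\
(G_1)&\quad (G_2)\text{ holds and } R^g(X,Y,\bar Z,\bar W)=0.
\end{align*}
Apostolov, Armstrong and Dr\u aghici \cite{AAD1} proved that a strictly almost \ka 4-manifold satisfying $(G_2)$ is locally isometric to Kowalski's 3-symmetric space. They later classified the almost \ka 4-manifolds satisfying $(G_3)$ \cite{AAD2}.

In higher dimensions there are non-homogeneous examples, such as twistor spaces \cite{DM}, and the appropriate form of rigidity is that the Chern connection has parallel torsion. Nagy \cite{N1,N2} proved this for all almost \ka manifolds satisfying $(G_2)$, and obtained a local splitting under $(G_3)$ \cite{N3}. Nearly \ka manifolds always have parallel torsion \cite{Ki}. For quasi-\ka manifolds, Gray \cite{Gr} showed that $(G_2)$ makes the \ka nullity integrable, and Nagy \cite{N1,N3} showed that the torsion is parallel along its own image. Further examples appear in \cite{DV,GOO}, and Murphy and Nagy \cite{MN} have classified the 3-symmetric ones.

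In this paper we remove the hypothesis $d\Omega=0$. The obvious guess, that $(G_2)$ still forces parallel torsion, is false, and we determine how it fails.

Let $(M',g',J')$ be quasi-K\"ahler. Let $(M'',g'')$ be a Riemannian manifold with a smooth family $J''_p$, $p\in M'$, of compatible quasi-\ka structures such that
\begin{equation}\label{twist}
\partial_{J'X}J''=-J''\,\partial_XJ'',\qquad X\in TM'.
\end{equation}
We call $(M'\times M'',\,g'+g'',\,J'\oplus J''_p)$ a {\it twisted product}. Either factor may be a point.

\begin{theo}\label{th1}
A connected quasi-\ka manifold satisfies $(G_2)$ if and only if every point has a neighbourhood isomorphic to a twisted product in which $M'$ has parallel Chern torsion and each $(g'',J''_p)$ satisfies $(G_1)$. If the manifold is complete and simply connected, the decomposition is global.
\end{theo}

\noindent{\it Remarks.} 1.--- If the restricted Riemannian holonomy is irreducible, it follows that either the torsion is parallel or $(G_1)$ holds.

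2.--- The torsion is parallel whenever the image of the Nijenhuis tensor meets the \ka nullity trivially, and also whenever the Ricci tensor is definite (Corollary \ref{cor1}). The first case contains the theorems of \cite{N2} and \cite{Ki}. In dimension four it gives the main theorem of \cite{AAD1}; see the Remark in Section 5.

3.--- In dimension six the structures $J''_p$ can be taken K\"ahler near generic points (Corollary \ref{cor2}). In dimension eight this is no longer so (Section 4.2).

4.--- The quasi-\ka hypothesis cannot simply be dropped. The round metric on $\mathbb C^n=S^{2n}\setminus\{\infty\}$, $n\ge2$, is irreducible and satisfies $(G_2)$ but not $(G_1)$, and its Lee form has non-constant length.

\medskip
Theorem \ref{th1} follows from a structure theorem for the larger class defined by $(G_3)$, Theorem \ref{th2} below. It states that, locally, such a manifold is the product of a factor with parallel torsion and a factor on which the image of the Nijenhuis tensor is tangent to a foliation by products of flat and hyperk\"ahler manifolds.

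Working with the Chern connection along the image of the torsion, and splitting that image by means of the Bianchi identities, is Nagy's method. Lemma \ref{lem2}, identity \eqref{herm} and the first assertions of Lemma \ref{lem3} are in substance in \cite{N1,N3}. His later arguments use $d\Omega=0$ throughout. We replace that condition by a Hermitian operator $P$, which equals the identity in the almost \ka case. Its eigenvalue $-1$ accounts for both the twisting and the hyperk\"ahler factors. Proposition \ref{prop2} excludes a configuration that was ruled out in dimension four in \cite{AAD1,AAD2}.

Sections 2 and 3 collect the curvature identities and their first consequences. Section 4 contains examples, and Section 5 the proofs of the theorems.

\section{The curvature of quasi-K\"ahler manifolds}

Let $(M,g,J)$ be connected and quasi-K\"ahler, and put $T=T^{1,0}M$. We extend $g$ complex bilinearly and write $\langle X,Y\rangle=g(X,\bar Y)$. Components refer to local unitary frames $(e_a)$ of $T$.

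If $D$ is the Levi-Civita connection, the quasi-\ka condition is $D_{JX}J=-JD_XJ$. The Chern connection is $\na=D-\eta$, where $\eta_X=\frac12JD_XJ$. For $X\in T$, the endomorphism $\eta_X$ maps $T$ to $\bar T$ and kills $\bar T$. Hence the torsion $\tau(X,Y)=\eta_YX-\eta_XY$ vanishes on $T\times\bar T$. On $T\times T$ it equals $-[X,Y]^{0,1}$, a multiple of the Nijenhuis tensor. For $X,Y,Z\in T$ set
$$\eta(X,Y,Z)=g(\eta_XY,Z),\qquad N(X,Y,Z)=g(\tau(Y,Z),X),$$
and let $\psi$ be the cyclic sum of $N$. Then
$$\eta=N-\tfrac12\psi .$$
The structure is almost \ka if and only if $\psi=0$. We write $N_X,\eta_X,\psi_X$ for the 2-forms obtained by inserting $X$ in the first slot.

Let $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$ and $R_{a\bar bc\bar d}=\langle R(e_a,\bar e_b)e_c,e_d\rangle$. The adjoint of $R(X,\bar Y)$ on $T$ is $R(Y,\bar X)$. From
\begin{equation}\label{RD}
R^g(X,Y)=R(X,Y)+(\na_X\eta)_Y-(\na_Y\eta)_X+\eta_{\tau(X,Y)}+[\eta_X,\eta_Y]
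\end{equation}
we obtain
\begin{equation}\label{comp}
R^g_{\bar abcd}=\na_{\bar a}\eta_{bcd},\qquad
R^g_{abcd}=\na_a\eta_{bcd}-\na_b\eta_{acd},\qquad
R^g_{ab\bar c\bar d}=\sum_mN_{mab}\bar\eta_{mcd}.
\end{equation}
Thus $(G_3)$ says that $\na_{\bar X}N=0$ for all $X\in T$, and $(G_2)$ says in addition that $(\na_X\eta)_Y$ is symmetric in $X,Y\in T$. The pair symmetry of $R^g$ gives
\begin{equation}\label{herm}
\sum_mN_{mab}\bar\eta_{mcd}=\sum_m\eta_{mab}\bar N_{mcd},
\end{equation}
and the same identity holds with $\psi$ in place of $\eta$.

Put $H=\{h\in T:N_h=0\}$ and $V=H^\perp$. Then $V\oplus\bar V$ is the span of the values of $\tau$. The next lemma uses nothing but \eqref{herm}.

\begin{Lemma}\label{lem1}
{\rm(i)} There is a unique Hermitian operator $P$ on $V$ such that $\psi_x=N_{x-Px}$, or equivalently $2\eta_x=N_{x+Px}$, for all $x\in V$.

{\rm(ii)} The form $F(X,Y)=\langle\eta_X,N_Y\rangle$ on $T$ is Hermitian. In particular, $\eta_h$ and $\psi_h$ are orthogonal to every $N_Y$ when $h\in H$.
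\end{Lemma}

\begin{proof}
(i) As $e_m$ runs through a basis of $V$, the forms $N_m$ are independent and $\sum N_m\otimes\bar\psi_m=\sum\psi_m\otimes\bar N_m$. Hence each $\psi_m$ is a combination of the $N_n$. Substituting back shows that the matrix of coefficients is Hermitian.

(ii) Since $N_{bcd}=\psi_{bcd}-N_{cdb}-N_{dbc}$, we have
$$\sum_{c,d}\psi_{acd}\bar N_{bcd}=\sum_{c,d}\psi_{acd}\bar\psi_{bcd}-2\sum_{c,d}\psi_{cda}\bar N_{cdb}.$$
The last sum is Hermitian in $a,b$ by \eqref{herm}.
\end{proof}

Write $V=V'\oplus V_-$, where $V_-=\ker(1+P)$ and $V'$ is its orthogonal complement. By the lemma, $\ker F=V_-\oplus H$. This space contains the {\it \ka nullity} $\mathcal K=\{X\in T:\eta_X=0\}$, and $\mathcal K\cap V=V_-$. Note that $P=1$ in the almost \ka case and $P=-2$ in the nearly \ka case.

\section{The third Gray condition. Preliminary results}

Throughout this section we assume $(G_3)$.

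\begin{Lemma}\label{lem2}
The curvature $R$ is of type $(1,1)$, and $\na_vN=0$ for $v\in V$. Moreover, with $\mathfrak S$ denoting the cyclic sum over $a,b,c$,
\begin{gather}
R_{a\bar bc\bar d}-R_{c\bar ba\bar d}=\sum_mN_{mca}\bar N_{dmb},\qquad
R_{a\bar bc\bar d}-R_{a\bar dc\bar b}=\sum_m\bar N_{mdb}N_{cma},\label{B1}\\
\mathfrak S\,\na_aN_{dbc}=0,\label{B2}\\
\mathfrak S\sum_mN_{mbc}\,R(e_a,\bar e_m)=0,\label{B3}\\
(\na_XR)(Y,\bar Z)=(\na_YR)(X,\bar Z)\qquad(X,Y,Z\in T).\label{B4}
\end{gather}
\end{Lemma}

\begin{proof}
The first Bianchi identity says that the cyclic sum of
$$R(X,Y)Z-\tau(\tau(X,Y),Z)-(\na_X\tau)(Y,Z)$$
vanishes. On $(e_c,e_a,\bar e_b)$, its $\bar T$-part is $R(e_c,e_a)\bar e_b=(\na_{\bar b}\tau)(e_c,e_a)=0$. Its $T$-part is the first identity in \eqref{B1}, and the second is the conjugate of the first. On three vectors of $T$ it gives \eqref{B2}.

The second Bianchi identity says that the cyclic sum of $(\na_XR)(Y,Z)+R(\tau(X,Y),Z)$ vanishes. This gives \eqref{B3} and \eqref{B4}. Finally, the Ricci identity for $N$ in two directions $\bar X,\bar Y\in\bar T$ reduces to $\na_{\tau(\bar X,\bar Y)}N=0$.
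\end{proof}

Call a point {\it regular} if the ranks of $V$ and $V_-$, and those of the space $U$ and the operator $\Lambda|_U$ defined below, are constant near it. The regular points form a dense open set, and we work near one of them. From now on $h,i,j,k,l$ denote vectors or indices in $H$, and $u,v,w,x,y,z$ vectors or indices in $V$.

Let $\tn$ be the connection induced by $\na$ on $V$ and $H$ by projection. Put
$$B(i,j)=(\na_ij)^V,\qquad B^v_{ij}=\langle B(i,j),v\rangle,\qquad C_h(x,y)=N(x,h,y).$$
Then $(\na_{\bar i}v)^H=-B_i^*v$, where $B_i^*v=\sum_j\bar B^v_{ij}e_j$.

\begin{Lemma}\label{lem3}
We have $\na_XV\subset V$ for all $X\in T\oplus\bar V$. The distribution $V\oplus\bar V$ is integrable, $N$ is parallel along its leaves, and each $R(v,\bar w)$ annihilates $N$. Furthermore,
\begin{gather}
R_{v\bar wh\bar i}=R_{v\bar ih\bar w}=-\sum_jB^w_{hj}\bar B^v_{ji},\label{K}\\
R_{h\bar ik\bar w}=-(\tn_{\bar i}B)^w_{hk},\qquad R_{h\bar xv\bar w}=\sum_mN_{mvh}\bar N_{wmx},\label{mixed}\\
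N(B(i,j),x,y)=0,\qquad C_k(B(i,j),x)=C_i(B(k,j),x),\label{BC}\\
C_h(y,x)=C_h(Px,y),\qquad N(Px,h,k)=0.\label{PC}
\end{gather}
\end{Lemma}

\begin{proof}
Since $N$ is parallel in the directions $\bar T\oplus V$, so is $H$. Hence $V$ is parallel in the conjugate directions. As $\tau$ takes values in $V\oplus\bar V$, the first assertions follow.

The block $H\to V$ of $\na_X$ vanishes for $X\in\bar T\oplus V$, and $[v,\bar e_i]^H=B_i^*v$. Computing the same block of the curvature gives $R_{v\bar ih\bar w}=-\sum_j\bar B^v_{ij}B^w_{jh}$ and the first identity in \eqref{mixed}. By \eqref{B1}, $R_{v\bar ih\bar w}=R_{v\bar wh\bar i}$. Using $R_{v\bar wh\bar i}=\ov{R_{w\bar vi\bar h}}$ we get \eqref{K}. The second identity in \eqref{mixed} is \eqref{B1}, because $R_{v\bar xh\bar w}=0$.

Next, $(\na_iN)_j=-N_{B(i,j)}$, so \eqref{BC} follows from \eqref{B2} with $d=j$ and from $\na_vN=0$. Finally, \eqref{PC} is Lemma \ref{lem1}(i) evaluated on $(h,y)$ and on $(h,k)$.
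\end{proof}

Define
$$U=\{u\in V:N_u|_{V\times V}=0\},\qquad W=V\cap U^\perp,\qquad A_u(x,y)=N(x,u,y)\quad(u\in U).$$
By \eqref{BC}, $B$ takes values in $U$. The span of the operators $R(v,\bar w)$ is closed under adjoints and annihilates $N$. These operators therefore preserve $H,U,W$ and commute with $P$.

Let $\mathfrak L$ be the span of the operators $R(u,\bar u')|_U$, $u,u'\in U$, extended by zero on $W\oplus H$. Let $\Lambda=\sum_uR(u,\bar u)$, summed over a unitary basis of $U$.

\begin{Lemma}\label{lem4}
{\rm(i)} $P$ preserves $U$, and each $A_u$ is symmetric.

{\rm(ii)} $R(x,\bar y)|_U=0$ if $x$ or $y$ lies in $W$, and the restriction $\rho$ of $R$ to $U$ has the symmetries of a \ka curvature tensor.

{\rm(iii)} $\langle\Lambda x,x\rangle=\sum_{u,m}|A_u(e_m,x)|^2$ for $x\in W$, where $e_m$ runs through a unitary basis of $V$.

{\rm(iv)} For $L\in\mathfrak L$ and $X,Y,Z\in T$,
\begin{equation}\label{syz}
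N(LX,Y,Z)+N(LY,Z,X)+N(LZ,X,Y)=0.
\end{equation}
\end{Lemma}

\begin{proof}
(i) The restriction of $N$ to $V$ also satisfies \eqref{herm}. By Lemma \ref{lem1}(ii) applied to it, $\psi_u|_{V\times V}$ is orthogonal to every $N_v|_{V\times V}$. But $\psi_u=N_{u-Pu}$. Hence $\psi_u|_{V\times V}=0$, which gives both claims.

(ii) By \eqref{B1}, $R_{x\bar yv\bar u}$ is symmetric in $x,v$ when $u\in U$. The claims follow, since $R(V,\bar V)$ preserves $U$ and $W$.

(iii) For $x\in W$, \eqref{B1} gives $R_{u\bar ux\bar x}=\sum_mN_{mxu}\bar N_{xmu}$. Now use the symmetry of $A_u$.

(iv) Let $L=R(u,\bar u')|_U$. By (ii) and \eqref{mixed}, $R_{a\bar mu\bar u'}=\langle Le_a,e_m\rangle$ for all $e_a\in T$ and $e_m\in V$. So \eqref{syz} is the $(u,\bar u')$ entry of \eqref{B3}.
\end{proof}

\section{Examples}

\subsection{Parallel torsion and twisted products}
By \eqref{comp}, a quasi-\ka manifold with parallel torsion satisfies $(G_2)$.

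A twisted product is quasi-K\"ahler. Indeed, $D_XJ=D_XJ'\oplus\partial_XJ''$ for $X\in TM'$, and $D_XJ=0\oplus D_XJ''_p$ for $X\in TM''$. Its curvature is the sum of the curvatures of the factors, so it satisfies $(G_i)$ if $J'$ and all the $J''_p$ do. This proves the ``if'' part of Theorem \ref{th1}.

For instance, let $M'$ be a compact Riemann surface, and let $M''$ be a flat 4-torus or a Ricci-flat K3 surface. Then \eqref{twist} holds for any antiholomorphic map from $M'$ to the sphere of parallel complex structures of $M''$. The result is a compact quasi-\ka manifold satisfying $(G_1)$. If the map is non-constant and has branch points, the torsion vanishes exactly over those points, so it is not parallel. The integrable analogues of these examples are well known, see \cite{Fei}. Homogeneous twisted products occur in \cite{MN} as the spaces of Type IV.

\subsection{An example in dimension eight}
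We show that the structures $J''_p$ in Theorem \ref{th1} cannot always be chosen K\"ahler. Start from the flat twisted product $\Delta\times\mathbb R^6$, where $\Delta$ is a disc with coordinate $\zeta$ and $J''_\zeta$ is a curve of constant complex structures satisfying \eqref{twist}.

Here $\eta=d\zeta\otimes\Theta$, where $\Theta$ is a $(2,0)$-form on $\mathbb R^6$ depending only on $\zeta$. Where $\Theta\ne0$, its support is $V$, and $\ker d\zeta=V\oplus E$ for a line $E\subset T$. If $B=0$, then $J''_\zeta$ varies only on a fixed 4-plane. Choose a curve for which this is not the case, and shrink $\Delta$ so that $\Theta$ and $B$ have no zeros.

Let $\theta$ be a unit $(1,0)$-form dual to $E$. Let $t$ be the function which is linear on each copy of $\mathbb R^6$, with differential $\theta$ there. Since $\na_{\partial/\partial\zeta}$ preserves $V$ and $\eta$ vanishes on $E$, the derivative $\partial_\zeta t$ is a multiple of $t$. Choose $\varphi(\zeta)$ with $|\varphi|<1$ such that $s=\varphi t$ satisfies $\partial_\zeta s=\chi(\zeta)t$ with $\chi\neq0$. Normalize $d\zeta$ to have unit length and put
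$$\Omega_1=\Omega+i\,d(s\,d\bar\zeta-\bar s\,d\zeta)
=\Omega+i\big(\varphi\,\theta\wedge d\bar\zeta+\bar\varphi\,d\zeta\wedge\bar\theta+2\operatorname{Re}(\chi t)\,d\zeta\wedge d\bar\zeta\big).$$
Near $t=0$ this is the fundamental form of a metric $g_1$ compatible with $J$. Denote its Chern connection by $\na^1$.

We have $d\Omega_1=d\Omega$ and $g_1(v,\cdot)=g(v,\cdot)$ for $v\in V$. So $(g_1,J)$ is quasi-K\"ahler, with the same tensors $N$ and $\eta$ on $T$. The three components in \eqref{comp} vanish for $g_1$:
\begin{itemize}
\item The first vanishes because $\na_{\bar X}Y=[\bar X,Y]^{1,0}$ does not depend on the metric.
\item For $X\in\ker d\zeta$ and $Z\in T$ we have $g_1(\na^1_XZ-\na_XZ,\bar v)=(\na_Xg_1)(Z,\bar v)=0$. Hence $\na^1_X\Theta=0$. As $\na^1d\zeta$ is symmetric on $T$, the second vanishes.
\item The third vanishes because $d\zeta$ is still orthogonal to the forms $g(\cdot,\bar v)$.
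\end{itemize}
Thus $(g_1,J)$ satisfies $(G_1)$, and
$$|\eta|^2_{g_1}=\frac{|\Theta|^2}{1-|\varphi|^2+2\operatorname{Re}(\chi t)}.$$
This function is not constant along $V+\na_{\bar T}V=V\oplus E$. On the other hand, consider a twisted product in which $M'$ has parallel torsion and the $J''_p$ are K\"ahler. There $|\eta|$ is constant along $V$ and along $TM''$, and $\na_{\bar T}V\subset V+T^{1,0}M''$. So $(g_1,J)$ is not of that form.

\section{Structure results}

We keep the hypothesis $(G_3)$ and the notation of Section 3.

At a given point write $U=U_0\oplus U_1\oplus\dots\oplus U_r$ orthogonally, where $U_0$ is the common kernel of $\mathfrak L$ in $U$ and the other summands are irreducible. By the symmetries of $\rho$, its components vanish unless all four arguments lie in the same $U_s$, $s\ge1$. Hence $\mathfrak L=\bigoplus\mathfrak L_s$, where $\mathfrak L_s$ acts only on $U_s$ and $\mathfrak L_sU_s=U_s$.

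\begin{Lemma}\label{lem5}
Let $s\geq1$. For $x\in U_s$, the form $N_x$ only pairs $H$ with $U_s$. Also $C_h(y,x)=0$ for $y\in V\cap U_s^\perp$. One of the following holds.
\begin{enumerate}
\item[(a)] $P=-1$ on $U_s$. The forms $C_h|_{U_s}$ are skew and are annihilated by $\mathfrak L_s$, and $\Lambda|_{U_s}=0$.
\item[(b)] $P=1$ on $U_s$, and $U_s$ is a line. If $u\in U_s$ is a unit vector and $\gamma(h)=C_h(u,u)$, then $B^u=\lambda\,\gamma\otimes\gamma$ for some $\lambda$, and $\kappa:=R_{u\bar uu\bar u}=\frac12|\lambda|^2|\gamma|^4>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $L\in\mathfrak L_s$ and $Y,Z\perp U_s$ in \eqref{syz}. This shows that $N_x$ vanishes on $U_s^\perp\times U_s^\perp$. It also vanishes on $V\times V$, which proves the first claim.

The operator $P$ commutes with $\mathfrak L$, so it acts on $U_s=\mathfrak L_sU$ as a scalar $p$. By \eqref{PC}, $C_h(y,x)=p\,C_h(x,y)$ for $x\in U_s$ and $y\in V$, which proves the second claim. Since $N_x\ne0$ for $x\neq0$, it also shows that $p=\pm1$.

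Let $L=R(u,\bar u')|_U$ and $K=R(u,\bar u')|_H$ with $u,u'\in U_s$. For $x,y\in U_s$, identity \eqref{syz} and the invariance of $N$ give
\begin{equation}\label{two}
C_h(Lx,y)=C_h(Ly,x),\qquad C_h(Lx,y)+C_h(x,Ly)+C_{Kh}(x,y)=0.
\end{equation}

Suppose $p=-1$. The first equation says that $L$ annihilates $C_h|_{U_s}$. Some $C_h|_{U_s}$ is non-zero, and it is then non-degenerate because its kernel is invariant. Hence $\tr L=0$ for all $L\in\mathfrak L_s$. By the symmetries of $\rho$, this means $\Lambda|_{U_s}=0$.

Suppose $p=1$. Then every $L\in\mathfrak L_s$ is symmetric with respect to every $C_h$, and $C_{Kh}=-2C_h(L\,\cdot,\cdot)$ on $U_s$. The symmetry of $L'\in\mathfrak L_s$ with respect to $C_{Kh}$ and $C_h$ gives
$$C_h(LL'x,y)=C_h(Lx,L'y)=C_h(L'Lx,y).$$
Thus $N_{[L,L']x}=0$, so $\mathfrak L_s$ is commutative and $U_s$ is a line, with $\kappa\neq0$.

By \eqref{BC}, $B^u_{ij}\gamma_k=B^u_{kj}\gamma_i$, so $B^u=\gamma\otimes\beta$ for some $\beta\in H^*$. By \eqref{K}, the Hermitian operator $K=R(u,\bar u)|_H$ has matrix
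$$K_{h\bar i}=-\gamma_h\bar\beta_i\sum_j\beta_j\bar\gamma_j.$$
The second equation in \eqref{two} now reads $2\kappa=|\sum_j\beta_j\bar\gamma_j|^2$. In particular $K\ne0$. As $K$ is Hermitian, $\beta$ is proportional to $\gamma$.
\end{proof}

\begin{prop}\label{prop1}
Near a regular point, $M$ is a product $M_1\times M_2$ of quasi-\ka manifolds with $T^{1,0}M_1=W$. The torsion of $M_1$ is parallel.
\end{prop}

\begin{proof}
{\it Step 1: $A_u=0$ for all $u\in U$.} By Lemmas \ref{lem4} and \ref{lem5}, $\Lambda$ is non-negative on $V$, and $A_u$ is supported on $W\times W$. Let $u\in U$ and $x,y\in W$ be eigenvectors of $\Lambda$. Since $\Lambda$ annihilates $N$, the inequality $A_u(x,y)\ne0$ would force their three eigenvalues to add up to zero. But the eigenvalue of $y$ would be positive by Lemma \ref{lem4}(iii).

Consequently $N^V=N|_{V\times V\times V}$ vanishes as soon as one argument lies in $U$. The forms $N_m|_{W\times W}$, for $e_m$ in a basis of $W$, are independent, and $\tau(\bar W,\bar W)$ spans $W$.

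{\it Step 2: components of $N$ with exactly one argument in $W$ vanish.} Let $\mathfrak h$ be the complex Lie algebra generated by $R(W,\bar W)$. It is closed under adjoints and annihilates $N$. It acts trivially on $U$ by Lemma \ref{lem4}(ii), and on $H$ by \eqref{K}.

If $z\in W$ is killed by $\mathfrak h$, then \eqref{B1} gives $\sum_mN_{mw'w}\bar N_{zmx}=0$ for all $w,w',x\in W$. Hence $N_z|_{W\times W}=0$ and $z=0$. So $W$ carries no non-zero invariant linear form, and the claim follows.

{\it Step 3: $\tau(H,W)=0$.} Fix $h\in H$. For $x\in W$ let $Y_x$ be the block $W\to W$ of $R(h,\bar x)$. Identity \eqref{B3} for $(h,w,w')$, together with Step 2, gives $\sum_mN_{mww'}Y_m\in\mathfrak h$. Hence $Y_x\in\mathfrak h$.

We now use the usual argument for the invariance of a Killing form. Each $Y\in\mathfrak h$ acts naturally on $\mathfrak g=\mathfrak h\oplus W\oplus\bar W$, by an operator $\hat Y$. Fix $x\in W$ and define endomorphisms $\delta,\alpha$ of $\mathfrak g$ by
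\begin{align*}
\delta Y&=0,& \delta w&=\tau(h,w),&\delta\bar w&=Y_w,\\
\alpha Y&=-Y\bar x,&\alpha w&=0,&\alpha\bar w&=\tau(\bar w,\bar x).
\end{align*}
By \eqref{mixed}, $\delta$ is built from $N$ and $h$ alone, so it commutes with every $\hat Y$. It follows that $[\delta,\alpha]Y=[Y_x,Y]$. The first Bianchi identity gives
\begin{equation}\label{der}
Y_xw=\tau(\tau(w,h),\bar x),\qquad Y_x\bar w=Y_w\bar x+\tau(h,\tau(\bar w,\bar x)).
\end{equation}
Together these three formulas say that $[\delta,\alpha]=\hat Y_x$. Therefore $\tr(\hat Y_x\hat Y)=\tr(\alpha[\hat Y,\delta])=0$ for all $Y\in\mathfrak h$. Taking $Y=Y_x^*$ gives $Y_x=0$. The second formula in \eqref{der} then gives $\tau(h,W)=0$.

{\it Step 4.} We have shown that $N$ is the sum of $N^V$, which is supported on $W$, and a tensor supported on $W^\perp$. The same then holds for $\eta$.

The tensor $N^V$ is $\tn$-parallel along $V\oplus\bar V$. It is $\tn$-parallel along $H$ as well, since \eqref{B2} gives $\na_iN_{xyz}=0$. Along $\bar H$ we have
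$$0=(\na_{\bar i}N)(x,y,z)=(\tn_{\bar i}N^V)(x,y,z)+N(x,B_i^*y,z)+N(x,y,B_i^*z).$$
The last two terms vanish if any of $x,y,z$ lies in $W$, and the first vanishes if all three lie in $U$. Hence $\tn N^V=0$.

Thus $\tn$ preserves $W$. Since $B_i^*W=0$, both $W$ and $N^V$ are $\na$-parallel. The splitting of $\eta$ shows that $W\oplus\bar W$ is $D$-parallel, and that $J$ is a product structure on the resulting local de Rham factors.
\end{proof}

In the next two propositions we may work on $M_2$, so we assume $V=U$. Then $\tau(V,V)=0$, and $R_{h\bar xv\bar w}=0$ by \eqref{mixed}.

\begin{prop}\label{prop2}
Case {\rm(b)} of Lemma \ref{lem5} does not occur at a regular point.
\end{prop}

\begin{proof}
The lines of type (b) span the image of $\Lambda|_U$. On that image they are the eigenlines of a suitable smooth section of $\mathfrak L$ with simple eigenvalues, so they are smooth.

Take the components of $(\na_hR)(v,\bar w)=(\na_vR)(h,\bar w)$ in $V$. Since all components of $R$ with three indices in $V$ and one in $H$ vanish, we get $\tn_h\rho=0$, and by conjugation $\tn_{\bar h}\rho=0$. So along $H\oplus\bar H$ each such line $\ell$ is $\tn$-parallel and its function $\kappa$ is constant.

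Regard $\gamma$ as a section of $H^*\otimes\ell^{-2}$ and $\lambda$ as a section of $\ell^5$. Let $u$ be a unit section of $\ell$. Since $N_u$ only pairs $H$ with $\ell$,
$$(\tn_{\bar k}\gamma)_h=\na_{\bar k}N_{uhu}=0,\qquad (\tn_j\gamma)_k=\na_jN_{uku}=(\tn_k\gamma)_j,$$
where the last equality is \eqref{B2}.

From $\na_uN=0=\na_{\bar h}N$, the Ricci identity gives
$$R(u,\bar h)\cdot N=-\na_{B_h^*u}N.$$
Evaluate this on $(u,k,u)$. By \eqref{B1} and \eqref{mixed},
$$R_{u\bar hk\bar l}=R_{k\bar hu\bar l}=\ov{R_{h\bar kl\bar u}}=-\ov{\tn_{\bar k}\lambda}\;\bar\gamma_h\bar\gamma_l,$$
and $R(u,\bar h)u\in H$. So the left-hand side is
$$-\sum_lR_{u\bar hk\bar l}\gamma_l=\ov{\tn_{\bar k}\lambda}\;\bar\gamma_h|\gamma|^2.$$
The right-hand side is
$$-\bar\lambda\bar\gamma_h\sum_j\bar\gamma_j(\tn_k\gamma)_j=-\bar\lambda\bar\gamma_h\,e_k(|\gamma|^2).$$
Hence $\sigma=|\gamma|^2\lambda$ satisfies $\tn_{\bar k}\sigma=0$. As $|\sigma|^2=2\kappa$ is constant along $H\oplus \bar H$, the non-zero section $\sigma$ of $\ell^5$ is parallel along $H\oplus\bar H$.

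Now $[h,\bar h]=\na_h\bar h-\na_{\bar h}h$ lies in $H\oplus\bar H$. So the curvature $\widetilde R(h,\bar h)$ of $\tn$ vanishes on $\ell$. But the Gauss equation, \eqref{B1}, \eqref{K} and the symmetry of $B^u$ give
$$\langle\widetilde R(h,\bar h)u,u\rangle=R_{h\bar hu\bar u}+|B_h^*u|^2=R_{u\bar hh\bar u}+|\gamma_h|^2+|B_h^*u|^2=|\gamma_h|^2 .$$
This contradicts $\gamma\ne0$.
\end{proof}

\begin{prop}\label{prop3}
At a regular point, $R(v,\bar w)|_H=0$ for all $v,w\in V$.
\end{prop}

\begin{proof}
Write $K(v,\bar w)=R(v,\bar w)|_H$. By Lemma \ref{lem5} and Proposition \ref{prop2}, $R(v,\bar w)|_V$ annihilates every $C_h$. Since $R(v,\bar w)$ annihilates $N$, all the $K(v,\bar w)$ take values in $H_0=\{h:C_h=0\}$.

Let $Z=\ker P$. By \eqref{PC}, we have $C_h(Z,\cdot)=C_h(\cdot,Z)=0$, and $N_x|_{H\times H}=0$ for $x\in V\cap Z^\perp$.

If $i\in H_0$, then $C_k(B(i,j),\cdot)=0$ for all $k$ by \eqref{BC}, so $B(i,j)\in Z$. Let $w\perp Z$. Then \eqref{K} shows that $K(v,\bar w)$ kills $H_0$. It also kills $H\cap H_0^\perp$, because its adjoint takes values in $H_0$. So $K(v,\bar w)=0$ if $w\perp Z$, and by adjunction also if $v\perp Z$.

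It remains to treat two vectors $z,z'\in Z$. Let $H_1=\{h:N(Z,h,\cdot)=0\}$ and $H_2=H\cap H_1^\perp$. Taking $a\in H_1$ and $b,c,d\in H$ in \eqref{B2} gives $B^z(H_1,\cdot)=0$.

Next, differentiate \eqref{herm} along $e_i$:
$$\sum_m\na_iN_{mkl}\,\bar\eta_{mzh}=\sum_m\na_i\eta_{mkl}\,\bar N_{mzh}.$$
Here $N_{mzh}=0$, and $\eta_{mzh}=-\frac12N_{zhm}$ vanishes for $e_m\in V$. Hence $\sum_jN(B(i,j),k,l)\bar N_{zhj}=0$. The vectors $\sum_j\bar N_{zhj}e_j$ span $H_2$, so $B^{z'}(\cdot,H_2)=0$.

In a frame adapted to $H_1\oplus H_2$, every term of $\sum_jB^{z'}_{hj}\bar B^z_{ji}$ therefore vanishes. By \eqref{K}, $K(z,\bar z')=0$.
\end{proof}

\begin{theo}\label{th2}
Let $M$ be a quasi-\ka manifold satisfying $(G_3)$. Every point of a dense open subset has a neighbourhood isomorphic to a product $M_1\times M_2$ of quasi-\ka manifolds with the following properties.
\begin{enumerate}
\item[(i)] The Chern torsion of $M_1$ is parallel, and its values span $TM_1$.
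\item[(ii)] On $M_2$ the values of the Nijenhuis tensor span an integrable distribution. Its leaves are K\"ahler, and the Chern connection is flat on their normal bundles. Each leaf is locally a product of a flat manifold and of hyperk\"ahler manifolds tangent to the \ka nullity.
\end{enumerate}
\end{theo}

\begin{proof}
Take the splitting of Proposition \ref{prop1}. On $M_2$, the tensor $\eta$ vanishes on $V\times V\times V$. So $\na$ restricts to the Levi-Civita connection of each leaf, and the leaves are K\"ahler with curvature $\rho$.

By Proposition \ref{prop3}, $H$ has local frames which are parallel along a given leaf. For $h$ in such a frame, $C_h$ is parallel on the leaf, and so is $P$. Consider a non-flat irreducible local de Rham factor of the leaf. At some point its tangent space contains a summand $U_s$, necessarily of type (a). Hence $P=-1$ on this factor, and the factor carries a non-zero parallel $(2,0)$-form $C_h$. By irreducibility that form is non-degenerate, so the factor is hyperk\"ahler.
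\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The ``if'' part was shown in Section 4.1. Assume $(G_2)$.

{\it Step 1: $V'$ is parallel.} Work near a regular point. For $X\in T$ and $v\in V$ we have $(\na_X\eta)_v=(\na_v\eta)_X=0$. Also $\na_{\bar X}\eta=0$, so $(\na\eta)_v=0$.

Differentiating \eqref{herm} along $e_a$ now gives $\sum_m\na_aN_{mbc}\,\bar\eta_m=0$. Thus the vector $\sum_m\ov{\na_aN_{mbc}}\,e_m$ lies in $\mathcal K\subset V_-\oplus H$, and therefore
\begin{equation}\label{par}
(\na N)_x=0=(\na\eta)_x\qquad(x\in V').
\end{equation}

Differentiating the identity $\langle\eta_j,N_Y\rangle=0$ of Lemma \ref{lem1} along $e_i$ gives
$$\langle(\na_i\eta)_j,N_Y\rangle=-F(B(i,j),Y).$$
The left-hand side is symmetric in $i,j$. Hence $B^x$ is symmetric for $x\in V'$. By \eqref{K} and Proposition \ref{prop3},
$$|B^x|^2=-\tr R(x,\bar x)|_H=0\qquad(x\in V').$$

If $v$ is a section of $V_-$, then $0=\na_X(\eta_v)=\eta_{\na_Xv}$ for any $X$. So $\na_Xv\in V_-\oplus H$. Therefore $\tn$ preserves $V_-$ and $V'$. Since $B^x=0$ for $x\in V'$, the bundle $V'$ is $\na$-parallel.

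{\it Step 2: the global splitting.} Let $X'$ denote the $V'$-component of $X\in T$. By \eqref{par}, the form $F(X,Y)=\langle\eta_{X'},N_{Y'}\rangle$ is parallel on the regular set, hence on $M$. So $V'=(\ker F)^\perp$ is a parallel subbundle over all of $M$, and $N'(X,Y,Z)=N(X',Y,Z)$ is a parallel tensor on $M$.

Let $T'$ be the smallest subbundle on which $N'$ is supported in all three arguments, and put $T''=(T')^\perp$. Both subbundles are $\na$-parallel.

{\it Step 3: $W\subset T'$ at regular points.} The operator $P$ and the tensor $N'$ respect the splitting $W\oplus W^\perp$. So it suffices to show that any $y\in T''\cap W$ is zero. Such a $y$ lies in $V_-$, so $\psi_y=2N_y$. For $x\in V'$ and $w\in W$,
$$2N(y,w,x)=\psi(x,y,w)=N(x-Px,y,w)=0.$$
On $V_-\times V_-\times V_-$ we have $N=\frac12\psi$, and taking cyclic sums shows that this restriction is zero. Hence $N_y|_{W\times W}=0$ and $y=0$.

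{\it Step 4: conclusion.} Put $U_-=U\cap V_-$. By \eqref{PC}, the forms $C_h$ are skew on $U_-$ and do not pair $U_-$ with $V'$. Also $N_x|_{H\times H}=0$ for $x\in U_-$. It follows that $U_-\subset T''$ and that $N=N^V+N'|_{W^\perp}+N''$, where $N''$ is determined by the restrictions $C_h|_{U_-}$.

Correspondingly $\eta=\eta'+\eta''$. The tensor $\eta'$ is parallel and supported on $T'$. Up to skew-symmetry in the last two arguments, the only components of $\eta''$ are
\begin{equation}\label{etapp}
\eta''(h,x,y)=C_h(x,y),\qquad h\in H,\quad x,y\in U_-.
\end{equation}
So the following hold at regular points, and by continuity everywhere:
\begin{itemize}
\item each $\eta_X$ preserves $T'\oplus\bar T'$ and $T''\oplus\bar T''$;
\item $\eta_X$ vanishes on $T'$ for $X\in T''$;
\item the restriction of $\eta$ to $T'\times T'\times T'$ is parallel;
\item $\sum_mN_{mab}\bar\eta_{mcd}=0$ for $e_a,e_b\in T''$, since only $e_m\in U_-$ can contribute, and $\eta_m=0$ for those.
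\end{itemize}

By the first property the splitting is $D$-parallel. So $M$ is locally a Riemannian product $M'\times M''$, and globally so if it is complete and simply connected. By the second, $J=J'\oplus J''_p$ with $J'$ a structure on $M'$. The quasi-\ka condition for $J$ says that $J'$ and all the $J''_p$ are quasi-\ka and that \eqref{twist} holds. By the third property, $M'$ has parallel torsion. By the fourth and \eqref{comp}, each $J''_p$ satisfies $(G_1)$.
\end{proof}

\begin{cor}\label{cor1}
Let $M$ be a quasi-\ka manifold satisfying $(G_2)$. Suppose that, at each point of a dense subset, either the span of the Nijenhuis tensor meets the \ka nullity trivially or the Ricci tensor is definite. Then the Chern torsion is parallel. In particular, this holds if $g$ is Einstein with non-zero scalar curvature.
\end{cor}

\begin{proof}
By the proof above, it suffices to show that $U_-=0$ at regular points. Near such a point $U_-$ has constant rank, so we may assume that one of the two conditions holds there. The first condition means $V_-=0$.

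For the second, let $x\in U_-$. Then $R^g_{ax\bar x\bar a}=0$ by \eqref{comp}, and $\eta_x=0$. So \eqref{RD} and \eqref{K} give
$$\operatorname{Ric}(x,\bar x)=\sum_aR_{x\bar aa\bar x}=\langle\Lambda x,x\rangle+\tr R(x,\bar x)|_H.$$
Both terms vanish, by Propositions \ref{prop2} and \ref{prop3}. If the Ricci tensor is definite, $x=0$.
\end{proof}

\begin{cor}\label{cor2}
Let $M$ be a quasi-\ka 6-manifold satisfying $(G_2)$. Near each point of a dense open subset, either the torsion is parallel, or $M$ is a twisted product of a Riemann surface and a hyperk\"ahler (possibly flat) 4-manifold, with all the $J''_p$ parallel.
\end{cor}

\begin{proof}
Suppose $U_-\ne0$ near a regular point. The forms $C_h|_{U_-}$ are skew and not all zero, so $V=U_-$ has rank two and $H$ has rank one. Then \eqref{K} and Proposition \ref{prop3} give $B=0$. By \eqref{etapp}, $V\oplus\bar V$ is $D$-parallel, and $J$ is parallel along it. The four-dimensional factor thus carries a non-constant family of parallel complex structures, so it is hyperk\"ahler.
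\end{proof}

\noindent{\bf Remark.} In dimension four, $V$ and $H$ are lines wherever $N\neq0$. Under $(G_3)$, Proposition \ref{prop3} and \eqref{K} give $B=0$. This says that the structure obtained by reversing $J$ on $V$ is K\"ahler, as in \cite{AAD1,AAD2}.

Under $(G_2)$, $N$ is parallel by Corollary \ref{cor1}. If $N\neq0$, choose unit vectors $v\in V$ and $h\in H$. Then $R(v,\bar v)=R(v,\bar h)=0$, while $R(h,\bar h)$ acts as $|C_h|^2$ on $V$ and as $-2|C_h|^2$ on $H$. So $R$ is parallel too. Multiplication by $e^{2\pi i/3}$ preserves $\tau$ and $R$, hence $M$ is locally 3-symmetric. Kowalski's uniqueness theorem for proper 3-symmetric 4-spaces \cite[Theorem VI.3]{Ko} then gives Theorem 1 of \cite{AAD1}.

\medskip
Theorem \ref{th1} reduces $(G_2)$ to two classes which we have not listed explicitly: manifolds with parallel torsion, and manifolds of dimension at least eight satisfying $(G_1)$. Theorem \ref{th2} describes the torsion of the latter, but we do not give a local normal form for them. Section 4.2 shows that such a normal form would have to go beyond twisted products of \ka structures.

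\begin{thebibliography}{99}
\bibitem{AAD1} V. Apostolov, J. Armstrong, T. Dr\u aghici, {\it Local rigidity of certain classes of almost K\"ahler 4-manifolds}, arXiv:math/9911197.
\bibitem{AAD2} V. Apostolov, J. Armstrong, T. Dr\u aghici, {\it Local models and integrability of certain almost K\"ahler 4-manifolds}, Math. Ann. 323 (2002), 633--666.
\bibitem{DM} J. Davidov, O. Mu\v skarov, {\it Twistor spaces with Hermitian Ricci tensor}, Proc. Amer. Math. Soc. 109 (1990), 1115--1120.
\bibitem{DV} A. J. Di Scala, L. Vezzoni, {\it Gray identities, canonical connection and integrability}, arXiv:0802.2163.
\bibitem{Fei} T. Fei, {\it Remarks on generalized Calabi--Gray manifolds}, arXiv:2307.13265.
\bibitem{GOO} L. Grama, A. R. Oliveira, F. V. Oliveira, {\it Gray II, K\"ahler nullity and Ricci flow on generalized flag manifolds with two isotropy summands}, arXiv:2611.30716.
\bibitem{gray3} A. Gray, {\it Riemannian manifolds with geodesic symmetries of order 3}, J. Differential Geom. 7 (1972), 343--369.
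\bibitem{Gr} A. Gray, {\it Curvature identities for Hermitian and almost Hermitian manifolds}, T\^ohoku Math. J. 28 (1976), 601--612.
\bibitem{Ki} V. F. Kirichenko, {\it K-spaces of maximal rank}, Mat. Zametki 22 (1977), 465--476.
\bibitem{Ko} O. Kowalski, {\it Generalized symmetric spaces}, Lecture Notes in Math. 805, Springer, 1980.
\bibitem{MN} T. Murphy, P.-A. Nagy, {\it 3-symmetric spaces, Ricci solitons, and homogeneous structures}, arXiv:2501.07864.
\bibitem{N1} P.-A. Nagy, {\it Torsion in almost K\"ahler geometry}, arXiv:math/0301069.
\bibitem{N2} P.-A. Nagy, {\it The structure of $\mathcal{AK}_2$-manifolds}, arXiv:math/0301228.
\bibitem{N3} P.-A. Nagy, {\it Algebraic reduction of certain almost K\"ahler manifolds}, arXiv:math/0302281.
\end{thebibliography}

\end{document}
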